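# One Channel to Bind Them: Byzantine Broadcast and the Synthesis of Safe Protocols under Imperfect Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A protocol between malicious but rational agents is safe if no coalition can wrong an outsider without wronging one of its own members. We determine when such protocols can be synthesized if each agent has only a local view and the designer may add arbitrary messages on a synchronous network. For every network and every family of coalitions, three properties are equivalent: synthesis is decidable, a trusted coordinator is never needed, and Byzantine broadcast is possible. We also characterize the last property: without signatures, it holds exactly when every *ring* of honest sets is spanned by one channel. This settles the feasibility of broadcast over general networks of partial broadcast channels against general adversaries. In the decidable cases, synthesis is EXPTIME-complete for a fixed system and 2EXPTIME-complete in general.

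## 1 Introduction

Fair exchange protocols must protect each participant from the others, preferably without a trusted party. Brice, Raskin, Sassolas, Scerri and van den Bogaard [6] model the participants as malicious but rational. They identify safe protocols with *strong secure equilibria* (SSE), and decide their existence in games of perfect information.

A protocol synthesized in this way may ask Alice to react to an event that only Bob can see. The authors of [6] point this out and leave imperfect information open. In practice, a designer would have Bob send Alice a message. But Bob may lie, and he may tell Charlie something else. We ask when messages can replace a trusted party, and when an algorithm can find them.

### 1.1 Information in games

Synthesis is undecidable for two cooperating agents with incomparable information [25]. Honest agents escape this obstacle if they can communicate enough [16]. Malicious agents can restore it by making different honest agents believe different things.

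The classical remedy is *Byzantine broadcast* [23], which forces a sender to give the same value to everybody. Its feasibility depends on the available channels and on the possible coalitions. To our knowledge, no exact condition was known when both are arbitrary.

### 1.2 Approach and contributions

A channel is a set of agents who all hear the same messages. A *ring* is a cyclic arrangement of possible honest sets in which only consecutive sets overlap. A channel *spans* the ring if it meets all the overlaps. We prove the following.

- **Broadcast (Theorem 1).** Without signatures, broadcast is possible if and only if every ring is spanned. It then takes $O(n^3)$ rounds among $n$ agents, with polynomial communication.
- **Synthesis (Theorem 2).** The same condition is the exact boundary for decidability, for the sufficiency of finite-state protocols, and for removing a trusted coordinator. With signatures, synthesis is decidable exactly when every honest set is connected.
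- **Complexity (Theorems 2 and 3).** We give tight bounds in the decidable cases.

For instance, SSE synthesis is undecidable for three agents with unlimited pairwise communication. With signatures, it becomes decidable for any number of agents, whatever they observe.

### 1.3 Related Works

Broadcast against $f$ faulty agents was characterized for complete point-to-point networks in [23] and for graphs in [10]. Fitzi and Maurer [15] treated general families of coalitions on the complete graph. When *every* set of $b$ agents has a channel, Considine et al. [9] found the exact threshold, and Raykov [27] characterized the tolerable families by excluding cyclic partitions called chains. Rings refine these chains.

For incomplete hypergraphs, tight conditions are known for consensus against a threshold, which requires an honest majority [17, 18, 26]. Liu-Zhang, Maram and Maurer [20] took up the general problem, following questions in [17, 27]. They identified necessary sets of channels and sufficient ones for classes of adversaries. Theorem 1 gives an exact answer.

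Equilibria under imperfect information have been studied for doomsday equilibria [8], for public signals [4], and for communicating players who see the state and face one deviator [5]. The replacement of mediators by cheap talk is studied in [1]. Without faults, decidable architectures are classified in [12].

Two recent works are close to Theorem 2. Bollig et al. [3] link decidability to repeated consensus, for two honest processes with lossy links. Reznik [29] considers one-shot tasks on the complete graph. He proves decidability for $n>3f$, and undecidability for a range of dishonest majorities starting at $n=5$, $f=3$. Our specifications are more expressive than his, and for them we locate the boundary on every network.

We borrow several ideas:

- transmission against general adversaries [19];
- proxcast [9], and increasing its number of levels by iteration [14];
- the Dolev–Strong acceptance rule [11];
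- covering arguments [13];
- the revelation principle [21];
- consensus games [2].

The main new step is Lemma 2, which adds a level to a proxcast in any network whose rings are spanned.

## 2 The challenges of coordination

Alice, Bob and Charlie each learn privately whether a payment due to them has cleared. Each must then commit to a deal or cancel it. If nobody deviates, they should commit when all payments have cleared and cancel when none has. Afterwards, the Infrastructure audits one pair of agents, and both are wronged if they decided differently.

### 2.1 With a trusted coordinator

A coordinator can collect three reports and give everybody the same recommendation. False reports may change the recommendation, but two agents who follow it are never wronged together.

This coordinator handles only information. It cannot hold items or force anyone to act, so removing it does not conflict with the impossibility of fair exchange in [22].

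### 2.2 Without a trusted coordinator

With pairwise channels and no signatures, no protocol works. Place copies of the agents on a line $\dots,A,B,C,A,B,C,\dots$, with payments cleared on the left half only. Copies far to the left commit, and copies far to the right cancel. Hence two neighbours disagree, say Alice and Bob. Charlie can imitate the rest of the line and wrong them both at no cost to himself.

The sets $\{A,B\}$, $\{B,C\}$, $\{C,A\}$ form a ring that no channel spans. We will show that such rings are the only obstacle.

## 3 General formalisms

### 3.1 Framework

**Definition 1 (System).** A *system* consists of:

- a set $\Pi=\{1,\dots,n\}$ of agents;
- a set $\mathcal N\subseteq 2^\Pi$ of *channels*;
- a nonempty family $\mathcal H$ of nonempty subsets of $\Pi$, closed under supersets, called *honest sets*.

The possible coalitions are the complements of honest sets. With *threshold* $f<n$, the honest sets are those of size at least $n-f$. Two agents are *neighbours* if they share a channel. A set of agents is *connected* if it induces a connected subgraph of the neighbour graph.

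In a *round*, each agent sends a finite word on each of its channels. All members of the channel, including the sender, receive that word and know its sender and channel.

A *procedure* has a fixed number of rounds. Each agent's messages and output are functions of its *view*, which consists of its input and the messages it has received. In an *$H$-execution*, with $H\in\mathcal H$, the agents of $H$ are honest and follow the procedure, while the others send arbitrary messages. Procedures are deterministic unless stated otherwise. In those we construct, ill-formed messages are read as a default value.

In a system *with signatures*, messages may also contain tokens $\mathrm{sig}_i(u)$. An honest agent sends only its own tokens and those it has received. A dishonest agent sends only tokens of dishonest agents and tokens that some dishonest agent has received. Systems have no signatures unless we say so.

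**Definition 2 (Game).** A *game* has:

- a finite set $V$ of vertices, each owned by an agent, and an initial vertex $v_0$;
- a finite set $A$ of actions and a relation $\Delta\subseteq V\times A\times V$ giving every pair $(v,a)$ a successor;
- an observation function $\mathrm{obs}_i:V\to O$ for each agent;
- sets of plays $\mathsf{Wrong}_i\subseteq V^\omega$ and $\mathsf{Corr}\subseteq V^\omega$, given by deterministic parity automata.

We write $W(\pi)=\{i\mid \pi\in\mathsf{Wrong}_i\}$ for the set of agents wronged in $\pi$.

At step $t\ge1$, every agent selects an action, and the action $a$ of the owner of $v_{t-1}$ is played. The Infrastructure picks $v_t$ with $(v_{t-1},a,v_t)\in\Delta$. Each agent $i$ sees $\mathrm{obs}_i(v_t)$, and $r_t$ rounds of communication follow.

A *protocol* specifies the numbers $r_t$, and each agent's actions and messages as total functions of its past observations and received messages. Neither the $r_t$ nor the message lengths are bounded. In an $H$-execution, the agents of $H$ follow the protocol and all other choices are arbitrary. As in [6], items and keys are represented in the arena, so messages do not transfer them.

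**Definition 3 (Positive answer).** Let $\mathsf{Bad}_H$ consist of the plays $\pi$ with $\emptyset\ne W(\pi)\subseteq H$, together with the plays outside $\mathsf{Corr}$ when $H=\Pi$. A protocol is a *positive answer* if, for every $H\in\mathcal H$, no $H$-execution has its play in $\mathsf{Bad}_H$.

### 3.2 Positive answers as strong secure equilibria

Suppose that $\Delta$ is deterministic and the threshold is $n-1$. Give payoff 0 to wronged agents and 1 to the others. A profile is an SSE [6] if no coalition can lower an outsider's payoff without lowering that of a member.

The $H$-executions are exactly the outcomes of deviations of $\Pi\setminus H$, since a coalition needs no information to replay a fixed sequence of moves. Hence positive answers are exactly the SSEs of the game with messages that have payoff $(1,\dots,1)$ and an outcome in $\mathsf{Corr}$.

### 3.3 Rings

**Definition 4 (Ring).** A *ring* of length $m\ge2$ is a partition of $\Pi$ into sets $S_0,T_0,\dots,S_{m-1},T_{m-1}$, indexed modulo $m$, such that for every $k$:
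$$S_k\neq\emptyset \qquad\text{and}\qquad H_k:=S_k\cup T_k\cup S_{k+1}\in\mathcal H .$$
The sets $T_k$ may be empty. The ring is *spanned* if some channel meets every $S_k$.

**Example 1.** Let $n\geq3$.

- *Channels of size two, threshold $f$.* An unspanned ring of length 2 amounts to a set $T_0\cup T_1$ of at most $2f$ agents whose removal disconnects the graph. Longer rings are never spanned. They exist exactly when three coalitions can cover $\Pi$, that is, when $n\le 3f$. We recover the conditions of [10].
- *All channels of size $b$.* A ring is unspanned exactly when its length exceeds $b$. Merging consecutive blocks turns it into a ring of length $b+1$ with every $T_k$ empty. These are the chains of [27].
- *Threshold $n-1$.* The $n$ singletons form a ring. So every ring is spanned if and only if $\Pi\in\mathcal N$.

## 4 Broadcast in arbitrary networks

An agent $s$ *can broadcast* if there is a procedure in which $s$ has an input bit, and in every execution all honest agents output the same bit, equal to the input if $s$ is honest.

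**Theorem 1.** *For a system without signatures, the following are equivalent.*

1. *Every ring is spanned.*
2. *Every agent can broadcast.*
3. *Some agent can broadcast.*
4. *Every agent can broadcast by a randomized procedure, with independent local coins, that fails with probability less than $1/n$ against every coalition.*

*In that case, $O(n^3)$ rounds suffice. The number of bits sent is polynomial in $n$, $|\mathcal N|$ and the number $\mu$ of minimal honest sets. For a threshold, it is polynomial in $n$ and $|\mathcal N|$.*

We make no efficiency claim about local computation.

### 4.1 When every ring is spanned

**Lemma 1 (Reliable links).** *If every ring is spanned, any agent $i$ can send a value to any other agent $j$ in $n-1$ rounds, so that $j$ obtains it whenever both are honest.*

*Proof.* The intersection of two honest sets $H,H'$ is connected or empty. Otherwise, split it into nonempty sets $S_0,S_1$ such that no channel meets both. With $T_0=\Pi\setminus H'$ and $T_1=H'\setminus H$, we get an unspanned ring.

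We can thus fix a family of simple paths from $i$ to $j$ that contains a path inside $H\cap H'$, for all honest sets $H,H'$ containing $i$ and $j$. It suffices to consider the sets $M\cup\{i,j\}$ with $M$ minimal, so $\mu^2$ paths are enough. For threshold $f$, take the direct edge if there is one, and otherwise $2f+1$ internally disjoint paths, which exist by Menger's theorem.

The value is relayed along all these paths. Agent $j$ outputs $y$ if, for some honest set $H$ containing $i$ and $j$, all paths of the family inside $H$ delivered $y$. At most one value qualifies, because any two such sets share a path. If none does, $j$ outputs a default. When $i$ and $j$ are honest, the actual honest set shows that the true value qualifies. ∎

An *$\ell$-proxcast* is a procedure in which a sender $s$ has a bit $x$ and each agent outputs a *level* in $\{0,\dots,\ell\}$, such that:

- the levels of any two honest agents differ by at most 1;
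- if $s$ is honest, its own level is $x\ell$.

**Lemma 2 (Adding a level).** *If every ring is spanned, then for every sender and every $\ell\geq 1$ there is an $\ell$-proxcast with $(\ell-1)n$ rounds.*

*Proof.* For $\ell=1$, the sender $s$ outputs $x$ and the others output 0. Given an $\ell$-proxcast, we construct an $(\ell+1)$-proxcast.

*The procedure.* Run the $\ell$-proxcast. Then each agent sends its level on all its channels. Its *record* consists of its level and all the messages it received in this round. Each agent sends its record to every other agent by Lemma 1. The *picture* of an agent consists of its name and the $n$ records it now holds. An honest agent's picture contains the true records of all honest agents.

Let $\Gamma$ be the finite graph whose vertices are the pictures that honest agents can obtain. Two pictures are adjacent if honest agents obtain them in a common execution. Let $Z_0$ and $Z_1$ be the sets of pictures of $s$ in which its own level is $0$ and $\ell$, respectively. An agent with picture $p$ outputs
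$$\min\{\ell+1,\ \mathrm{dist}_\Gamma(p,Z_0)\}.$$
Honest outputs differ by at most 1, and an honest sender with bit 0 outputs 0. It remains to prove that $\mathrm{dist}_\Gamma(Z_0,Z_1)\geq\ell+1$. Below, levels are those of the $\ell$-proxcast.

*A short path has no slack.* Suppose that $p_0,\dots,p_q$ is a path from $Z_0$ to $Z_1$ with $q\le\ell$. Let $E_k$ be an execution witnessing the edge $p_{k-1}p_k$, with honest set $G_k$. The level of the picture's owner goes from $0$ to $\ell$ and changes by at most 1 along an edge. So $q=\ell$, the owner of $p_k$ has level $k$, and all honest levels in $E_k$ lie in $\{k-1,k\}$.

The picture $p_k$ contains the true records of $G_k$ in $E_k$, and those of $G_{k+1}$ in $E_{k+1}$. Therefore:

$(*)$ Every agent of $G_k\cap G_{k+1}$ has the same record in $E_k$ and $E_{k+1}$, and hence has level $k$ in both.

In particular, no agent belongs to three consecutive sets $G_k$.

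*Extracting a ring.* The sender is honest with level 0 in $E_1$ and with level $\ell$ in $E_\ell$. This is absurd if $\ell=1$, and contradicts $(*)$ if $\ell=2$. So $\ell\geq3$, and there exist $a,c$ with $c-a\ge2$ and $G_a\cap G_c\ne\emptyset$. Choose them with $c-a$ minimal.

By minimality, two sets among $G_a,\dots,G_c$ intersect only if they are consecutive or are $G_a$ and $G_c$. An agent in three of them would thus be in three consecutive ones, which is excluded. Hence the sets
$$G_c\cap G_a,\quad G_a\cap G_{a+1},\quad\dots,\quad G_{c-1}\cap G_c$$
are pairwise disjoint. They are nonempty, since $G_k\cap G_{k+1}$ contains the owner of $p_k$. Call them $S_0,\dots,S_{c-a}$.

Let $T_k$ contain the agents that lie in $G_{a+k}$ and in no other set among $G_a,\dots,G_c$. Add all remaining agents to $T_0$. Since $\mathcal H$ is closed under supersets, this is a ring.

*Using its channel.* Let $e$ span this ring, and pick $j\in e\cap G_a\cap G_c$. Let $y_k$ be the level that the honest members of $e$ received from $j$ on $e$ in $E_k$, for $a\le k\le c$. It is well defined even when $j$ is dishonest in $E_k$.

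For $a\le k<c$, the channel $e$ meets $G_k\cap G_{k+1}$, so $(*)$ gives $y_k=y_{k+1}$. But $j$ is honest in $E_a$ and $E_c$, so $y_a\le a<c-1\le y_c$. This is a contradiction. ∎

**Lemma 3.** *If every agent has an $(n+2)$-proxcast, then every agent can broadcast, using $n$ phases of $n$ parallel proxcasts.*

*Proof.* Initially, the sender $s$ has *accepted* if its bit is 1, and nobody else has. In each phase, every agent proxcasts 1 if it has accepted, and 0 otherwise. The *score* that $i$ gives $j$ is the highest level that $i$ has obtained so far in a proxcast of $j$.

At the end of phase $k$, an agent accepts if it gives score at least $n+2-k$ to at least $k$ agents, including $s$. Acceptance is permanent. After phase $n$, an agent outputs 1 exactly if it has accepted.

- *The sender is honest with bit 1.* All honest agents give it score at least $n+1$ in phase 1, and accept.
- *The sender is honest with bit 0.* Until it accepts, all honest agents, itself included, give it score at most 1. Every threshold is at least 2, so no honest agent ever accepts.
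- *The sender is dishonest.* Suppose that an honest agent $i$ first accepts in phase $k$, because of a set $R$. It gives itself score 0, so $i\notin R$ and $k<n$. After phase $k+1$, every honest agent gives score at least $n+1-k$ to all of $R\cup\{i\}$, and accepts. ∎

### 4.2 When some ring is not spanned

**Lemma 4 (Unrolling).** *Consider an unspanned ring with honest sets $H_0,\dots,H_{m-1}$, a procedure, and two input vectors $\bar x,\bar y$. There is a finite sequence of executions, with honest sets among the $H_k$, such that:*

1. *each honest agent $i$ has input $x_i$ or $y_i$;*
2. *any two consecutive executions have a common honest agent with the same view;*
3. *the first and last have honest set $H_0$, whose members have the same views as in the $\Pi$-executions on $\bar x$ and $\bar y$, respectively.*

*Proof.* At each position $p\in\mathbb Z$, place a copy of each agent of $S_p\cup T_p$. For each channel $e$, choose $k(e)$ with $e\cap S_{k(e)}=\emptyset$. Cut $\mathbb Z$ into windows of $m$ consecutive positions, each starting at a position congruent to $k(e)$ modulo $m$. A window contains exactly one copy of each agent. In each window, connect the copies of the members of $e$ by a copy of $e$.

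Run the procedure on all copies, with inputs from $\bar x$ at positions $p\le0$ and from $\bar y$ elsewhere. Let $B_p$ consist of the copies at position $p$ and the copies of $S_{p+1}$ at position $p+1$. It contains one copy of each agent of $H_p$.

For every channel $e$, the copies of its members in $B_p$ all lie in the window containing $p$. Indeed, if a new window starts at $p+1$, then $e\cap S_{p+1}=\emptyset$. So the views in $B_p$ are those of an $H_p$-execution $E_p$, in which each dishonest member of $e$ sends on $e$ what its copy in that window sends.

The sets $B_p$ and $B_{p+1}$ share the copies of $S_{p+1}$. Information travels fewer than $m$ positions per round. If the procedure has $r$ rounds, copies at positions $p\le -rm$ therefore have the views of the $\Pi$-execution on $\bar x$, and copies at positions $p>rm$ have those for $\bar y$. Take the executions $E_p$ for $-(r+1)m\le p\le(r+1)m$. ∎

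*Proof of Theorem 1.*

- *(1) implies (2).* Apply Lemmas 2 and 3. There are $n$ phases of $(n+1)n$ rounds. A record contains at most $1+n|\mathcal N|$ levels, and the number of paths is bounded in Lemma 1. This gives the communication bounds.
- *(2) implies (3) and (4).* This is immediate.
- *(3) implies (1).* Given an unspanned ring, apply Lemma 4 with the sender's bit equal to 0 in $\bar x$ and to 1 in $\bar y$. The common honest output is constant along the sequence. Yet it is 0 at one end and 1 at the other.
- *(4) implies (1).* Given an unspanned ring, choose a sender $s\in S_0$, and run the copies of Lemma 4 with independent coins. The sender is honest with bit 0 in $E_0$ and with bit 1 in $E_{m-1}$. So one of $E_0,\dots,E_{m-1}$ always fails, and some fixed $E_p$ fails with probability at least $1/m\ge1/n$. The coalition $\Pi\setminus H_p$ can produce $E_p$ by simulating the copies outside $B_p$. Only finitely many of them matter, and they hear $B_p$ only on channels that have a dishonest member. ∎

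### 4.3 With signatures

The next lemma is a form of the Dolev–Strong theorem [11].

**Lemma 5.** *With signatures, if every honest set is connected, then every agent can broadcast.*

*Proof.* By Lemma 3, it suffices to construct an $\ell$-proxcast. Give each instance a unique tag $u$. The sender $s$ creates $\mathrm{sig}_s(u)$ if its bit is 1. For $\ell$ periods of $n$ rounds, every agent holding this token sends it on all its channels.

An agent that first holds the token in period $p$ outputs $\ell-p$, with $p=0$ for the sender who creates it. An agent that never holds it outputs 0. By connectivity, all honest agents hold the token at most one period after the first of them does, unless the procedure has ended. If $s$ is honest with bit 0, nobody ever holds it. ∎

## 5 Algorithms

### 5.1 Definition of the problem

**Problem 1 (Existence problem).** Given a game, does it have a positive answer in the system under consideration?

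Call a system *cohesive* if either it has no signatures and every ring is spanned, or it has signatures and every honest set is connected.

These are exactly the systems in which every agent can broadcast. Only the necessity of connectivity with signatures remains to be checked. If an honest set is disconnected and the other agents stay silent, an honest sender cannot influence the honest agents outside its component.

A protocol is *finite-state* if $r_t$ is constant, messages range over a finite alphabet, and each agent is a finite automaton. A *trusted coordinator* is formalized in Section 5.3.

### 5.2 Results

**Theorem 2.** *For every fixed system, the following are equivalent.*

1. *The system is cohesive.*
2. *The existence problem is decidable.*
3. *Every game with a trusted coordinator has a positive answer.*

*Without signatures, they are also equivalent to:*

4. *Every game with a positive answer has a finite-state one.*

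*When these hold, the problem is EXPTIME-complete, and a positive answer can be constructed whenever one exists. When they fail, $n\geq3$, and every single agent is a possible coalition, the problem is undecidable already for deterministic games.*

**Theorem 3.** *When a cohesive system is part of the input, with $\mathcal H$ given by a threshold or by its minimal sets, the existence problem is 2EXPTIME-complete. Hardness holds for deterministic games with threshold $n-1$ and Büchi wronging conditions on the vertices.*

With Example 1, we obtain the following table for $n\ge3$.

| Setting | Decidable without signatures iff | Decidable with signatures iff |
|---|---|---|
| General | every ring is spanned | every honest set is connected |
| Graph, threshold $f$ | $n>3f$ and no set of at most $2f$ agents disconnects the graph | no set of at most $f$ agents disconnects the graph |
| SSE (all coalitions) | one channel contains all agents | any two agents share a channel |

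### 5.3 A tool: the report game

**Definition 5 (Report game).** At each step $t\geq1$, *Prover* recommends actions $\bar a_t\in A^\Pi$, and *Challenger* answers with reports $\bar o_t\in O^\Pi$. A play $v_0v_1\dots$ is *$H$-compatible* with this transcript if, for every $t\geq1$:

- $(v_{t-1},a,v_t)\in\Delta$ for some $a$, which must be $a_{t,i}$ if the owner $i$ of $v_{t-1}$ is in $H$;
- $\mathrm{obs}_i(v_t)=o_{t,i}$ for all $i\in H$.

Challenger wins if, for some $H\in\mathcal H$, some $H$-compatible play lies in $\mathsf{Bad}_H$. A *trusted coordinator* is a winning strategy of Prover.

**Lemma 6.** *In any system, a game with a positive answer has a trusted coordinator. In a cohesive system, the converse holds.*

*Proof.*

- *From a protocol to a coordinator.* Prover simulates all $n$ agents and their communication. She feeds them the reports as observations, and recommends the actions they select.

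  Let $\pi$ be $H$-compatible with a resulting transcript. Let the agents outside $H$ send the messages of their simulated selves, and let them and the Infrastructure follow $\pi$. This requires no forgery. By induction, the agents of $H$ have their simulated views and also follow $\pi$. Thus $\pi$ is the play of an $H$-execution, so $\pi\notin\mathsf{Bad}_H$.

- *From a coordinator to a protocol.* After each move, every agent broadcasts its observation, bit by bit. All honest agents obtain the same report vector, which is correct on honest coordinates. Each runs a private copy of the coordinator and selects the action recommended to it. The play of any $H$-execution is then $H$-compatible with a transcript won by Prover. ∎

**Lemma 7.** *The existence of a trusted coordinator is decidable in doubly exponential time, and in exponential time for fixed $n$. If one exists, a finite-memory one can be computed.*

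*Proof.* Let $d$ bound the number of states of the $n+1$ parity automata. A nondeterministic Büchi automaton recognizes the transcripts won by Challenger as follows.

It guesses $H$ and an $H$-compatible play, and runs the parity automata on that play. At some point it guesses, for each of them, the least colour seen infinitely often, in a way that puts the play in $\mathsf{Bad}_H$. It then checks that no smaller colour occurs. A cyclic counter checks that each guessed colour recurs. This takes $K=O(2^n|V|\,n\,d^{2n+2})$ states.

A Büchi automaton with $K$ states has an equivalent deterministic parity automaton with $2^{O(K\log K)}$ states and $O(K)$ colours [24]. The report game thus becomes a parity game with $M=2^{O(K\log K)}|A|^n$ vertices, out-degree at most $|A|^n+|O|^n$, and $O(K)$ colours. It can be solved, and a memoryless winning strategy computed, in time $M^{O(K)}$ times its size [30]. Finally, $K$ is exponential in the input, and polynomial for fixed $n$. ∎

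### 5.4 Undecidability

**Lemma 8.** *Fix a system that is not cohesive. From a deterministic Turing machine $\mathcal M$, one can compute a game that has a positive answer if and only if $\mathcal M$ does not halt on the empty tape. If $n\ge3$ and every single agent is a possible coalition, the game can be made deterministic.*

*Proof.* Encode configurations on a finite tape segment as words. Write $c\vdash c'$ if $c'$ is the successor of $c$ on the same segment. Halting configurations have no successor. A finite automaton reading $c$ and $c'$ in parallel can check this relation.

*The game.* The Infrastructure secretly picks a *tested set* $H\in\mathcal H$, a set $U\subseteq\Pi$, and one of three modes. It then spells two words $c,c'$ of equal length in parallel, followed by an end marker. Agents in $U$ observe $c$ and the others observe $c'$. All observe the marker and nothing else. Each agent then plays a bit, in turn.

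| Mode | Condition on the words | Test on the bits of $H$ |
|---|---|---|
| start | $c=c'$ is an initial configuration | all are 0 |
| step | $c\vdash c'$ | all are equal |
| halt | $c=c'$ is a halting configuration | all are 1 |

If the words meet the condition and the bits fail the test, exactly the agents of $H$ are wronged. In all other plays, nobody is wronged. All plays are in $\mathsf{Corr}$. A protocol is therefore a positive answer exactly when every tested set whose members are honest passes its test.

*If $\mathcal M$ does not halt.* Each agent plays 1 exactly when its word leads by $\vdash^*$ to a halting configuration. Since $\mathcal M$ is deterministic, all tests are passed. No messages are needed.

*If $\mathcal M$ halts.* Let $c_0\vdash\dots\vdash c_h$ be its computation on a long enough segment. Suppose there is a positive answer. In each of two cases, we define bits $d(c)$ with $d(c_0)=0$, $d(c_h)=1$ and $d(c_k)=d(c_{k+1})$ for all $k<h$, which is absurd.

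- *Some honest set is disconnected.* Write it as $S\cup S'$, with both parts nonempty and no channel meeting both. Test this set and let the other agents stay silent. Fix one agent in each part. Let $d(c)$ and $d'(c)$ be their respective bits when their own part observes $c$. These do not depend on the other part's word.

  The modes start and halt give $d(c_0)=0$ and $d(c_h)=1$. The mode step on $(c_k,c_{k+1})$ gives $d(c_k)=d'(c_k)$ with $U=\Pi$, and $d(c_{k+1})=d'(c_k)$ with $U=S'$.

- *All honest sets are connected.* Then there are no signatures and some ring is unspanned. Fix $s\in H_0$. Let $d(c)$ be its bit when everybody observes $c$ and communicates as prescribed. Testing $H_0$ gives $d(c_0)=0$ and $d(c_h)=1$.

  The rounds before the last bit is played form a procedure whose inputs are the agents' observation sequences. Apply Lemma 4 to the input vectors in which everybody observes $c_k$ and everybody observes $c_{k+1}$. Each resulting execution occurs in mode step, with a suitable $U$ and with its honest set tested. Its honest bits are therefore equal. Following the sequence gives $d(c_k)=d(c_{k+1})$.

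*Deterministic games.* Under the additional hypothesis, the honest sets used above can be chosen different from $\Pi$. In the first case, if $S\cup S'=\Pi$, remove an agent from a part with at least two members. In the second case, $H_k$ misses $S_{k+2}$ when $m\ge3$. When $m=2$, the equality $H_k=\Pi$ would make $H_{k+1}=S_0\cup S_1$ disconnected.

Prefix the game with $n$ unobserved steps, in which each agent in turn passes or volunteers. If all pass, the play enters a sink where nobody is wronged, and this is now the only play in $\mathsf{Corr}$. Otherwise, the first volunteer makes all the choices of the Infrastructure.

If $\mathcal M$ does not halt, agents pass and then play as before. If it halts, correctness forces a positive answer to pass whenever everybody has communicated as prescribed during the prefix. In the first case, let the coalition communicate as prescribed until the prefix ends. In the second, the two input vectors coincide during the prefix, so all copies in Lemma 4 have the prescribed views there. In both cases the honest agents pass, a dishonest agent volunteers, and the argument applies unchanged. ∎

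### 5.5 Fixed systems

*Proof of Theorem 2.*

- *Cohesive systems.* Lemmas 6 and 7 give (2), (3), the EXPTIME bound and the construction. Without signatures, the agents repeat a fixed broadcast procedure with bounded messages and run a finite-memory coordinator, which gives (4).

- *Other systems.* Lemma 8 refutes (2) and gives the claim on deterministic games. If (3) held, Lemmas 6 and 7 would decide the problem. Whether a given finite-state protocol is a positive answer is decidable by an emptiness test for $\omega$-automata. So if (4) held, enumerating these protocols would semi-decide non-halting, by Lemma 8.

- *EXPTIME-hardness.* Deciding whether one player with imperfect information can force a reachability objective is EXPTIME-hard [28]. Let agent 1 own all vertices, and give every agent that player's observations. Let nobody be wronged, and let $\mathsf{Corr}$ be the objective. In a $\Pi$-execution, all messages are functions of the common observations. So a positive answer exists exactly when that player wins. ∎

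### 5.6 Systems given as input

*Proof of Theorem 3.* Membership follows from Lemmas 6 and 7.

For hardness, we use the equality of 2EXPTIME and alternating exponential space [7]. Consider an alternating machine with an input and a tape of $2^N$ cells. We may assume that all its computations halt, that halting configurations then repeat, and that each transition is selected by a choice bit. The next content of cell $\alpha$ is determined by that bit and the cells $\alpha-1,\alpha,\alpha+1$, with addresses modulo $2^N$. The idea is to store an address in the identity of the coalition.

*Writing a computation.* The agents are Writer, Driver, and $(i,b)$ for $1\le i\le N$ and $b\in\{0,1\}$. One channel contains them all, and the threshold is $n-1$.

Writer produces blocks, each made of an $N$-bit address, least significant bit first, and a cell content. After each block with address $2^N-1$, a choice bit is played. Driver plays it if the last state written is universal, and Writer plays it otherwise. Writer observes only the choice bits. The other agents observe nothing.

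An *error at $\alpha$* is any of the following.

- The first address is not 0, or the contents before the first choice bit deviate from the initial configuration, or a rejecting state is written.
- A block with address $\alpha$ is followed by one whose address is not $\alpha+1$.
- After a choice bit, a block with address $\alpha$ has the wrong content. The right content is determined by the latest choice bit and the last contents written before that bit at $\alpha-1,\alpha,\alpha+1$, taken to be blank if there are none.

There is no error at any address exactly when Writer produces a non-rejecting computation.

A deterministic monitor of polynomial size detects errors at $\alpha$ at the end of the faulty block, provided it is told $\alpha_i$ before the $i$-th bit of each address. It needs only a position in the block, a counter up to the input length, and a constant number of carries, flags and cell contents.

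*The game.* The arena runs this monitor. Whenever it needs $\alpha_i$, Driver claims a value $b$, and agent $(i,b)$ confirms or refuses. A refusal leads to a sink where nobody is wronged.

A detected error leads to a loop in which Driver repeatedly selects one of $(i,0),(i,1)$ for each $i$, as in the punishing module of [6]. Writer is wronged if this loop is reached. Agent $(i,b)$ is wronged if it is selected infinitely often. Driver is never wronged, and all plays are in $\mathsf{Corr}$. This game is deterministic and has polynomial size.

*If the machine accepts.* Let Writer follow an accepting strategy, and let every $(i,b)$ always refuse. Suppose that an $H$-execution has $\emptyset\ne W(\pi)\subseteq H$. Then the loop is reached, so $H$ contains Writer and at least one of $(i,0),(i,1)$ for each $i$. That agent never confirms. Hence all claims were consistent with a single $\alpha$, and the honest Writer made an error at $\alpha$. This is impossible.

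*If the machine rejects.* We show that Challenger beats every strategy of Prover, which suffices by Lemma 6. He reads her recommendations to Writer as if all claims were confirmed. He picks the universal choice bits according to a rejecting strategy, and reports the corresponding observations. Some first block then contains an error at some $\alpha$. From the end of that block on, he reports blank observations.

Let $H$ consist of Writer and the agents $(i,1-\alpha_i)$. Consider the play in which:

- Writer follows the recommendations;
- Driver plays Challenger's choice bits and claims the bits of $\alpha$;
- the agents $(i,\alpha_i)$ confirm;
- in the loop, Driver always selects the agents $(i,1-\alpha_i)$.

This play is $H$-compatible, and its set of wronged agents is $H$. So Challenger wins. ∎

## 6 Conclusion

For agents with local views and synchronous communication, safe protocols can be synthesized exactly when Byzantine broadcast is possible. In that case, it is enough for the agents to broadcast their observations and follow a common finite-memory strategy. Without signatures, the only obstacle is a ring of honest sets that no channel spans.

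Our synthesis results concern deterministic protocols, and channels on which every member may speak. Randomized protocols and one-way channels are natural next cases. We also leave open whether the broadcast of Theorem 1 can always be achieved with polynomial local computation.
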